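# A short proof that Carter subgroups of finite groups are conjugate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vdovin proved, using the classification of finite simple groups, that any two self-normalizing nilpotent subgroups of a finite group are conjugate. His proof determines these subgroups in the almost simple groups. We give a much shorter proof that avoids this determination. The only earlier result on Carter subgroups that we use is Carter's theorem for solvable groups.

## 1. Introduction

A *Carter subgroup* of a finite group is a nilpotent subgroup equal to its own normalizer.

**Theorem.** *Any two Carter subgroups of a finite group are conjugate.*

**Previous work.** Carter [C] proved the theorem for solvable groups. Dalla Volta, Lucchini and Tamburini [DLT] showed that a minimal counterexample is almost simple. Classical groups were treated by Di Martino, Previtali, Tamburini, Vdovin and Zalesskii [DT, DTZ, PTV], and many further almost simple groups by Tamburini and Vdovin [TV]. Vdovin completed the proof by classifying the Carter subgroups of almost simple groups. His fifty-page account [V2] takes the results on classical groups as input. I know of no other proof, and recent work such as [AGKS] still quotes this one.

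**What is new.** The contribution of this paper is the proof. Let $S$ be simple of Lie type in characteristic $p$, and let $K$ be a Carter subgroup of $KS\le \operatorname{Aut}(S)$. We prove two statements directly in the algebraic group, treating all outer automorphisms at once.

* The order of $K\cap S$ is divisible by $2$ or by $p$ (Proposition 3).
* If $p$ is odd and triality is not involved, then $K$ contains a Sylow $2$-subgroup of the parabolic subgroup of $S$ attached to $O_p(K\cap S)$ by the Borel–Tits theorem (Proposition 4).

These quickly place any two Carter subgroups of a minimal counterexample in conjugate proper subgroups. The following ingredients of [V2] are no longer needed:

* the determination of Carter subgroups in classical groups;
* the tables of unipotent classes and the reality theorems for groups of Lie type;
* the lists of maximal tori and of centralizers of semisimple elements;
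* the classification of Sylow $2$-normalizers in simple groups.

We use the classification of finite simple groups, the standard facts on algebraic groups stated in §3, and one fact from the Atlas stated in §5. We do not reprove the classification of Carter subgroups or the existence criterion in [V2].

**Borrowed ideas.** Lemmas 1 and 2 and Steps 1 and 2 of §5 are versions of results in [DLT, TV, V1]; all are proved here. Lifting automorphisms to the algebraic group, excluding regular central elements, and using the Borel–Tits theorem with the $2$-part of a Cartan subgroup are ideas from [TV, V2]. The transversal argument in Step 1 is in the spirit of Gross and Kovács [GK], and the construction of a torus in Proposition 4 is in the spirit of Borel and Serre [BS].

## 2. Two elementary lemmas

Call a finite group *good* if any two of its Carter subgroups are conjugate. Solvable groups are good [C].

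We often use the following property of a nilpotent group $A$: if $D<D'$ are normal subgroups of $A$, then some $x\in D'\setminus D$ satisfies $[x,A]\le D$.

**Lemma 1.** *Let $K$ be a Carter subgroup of a finite group $G$.*

(a) *If $K\le M\le G$ and $M$ is good, then $N_G(M)=M$.*

(b) *If $z\in Z(K)$ and $C_G(z)$ is good, then $z$ is not conjugate in $G$ to any other power of $z$.*

(c) *Let $Y_0\trianglelefteq Y$ be $K$-invariant subgroups of $G$ with $KY_0$ good (as holds when $Y_0$ is solvable). Then $KY_0/Y_0$ is a Carter subgroup of $KY/Y_0$, and every $K$-fixed element of $Y/Y_0$ has a representative in $K\cap Y$.*

*Proof.* (a) The Frattini argument gives $N_G(M)\le MN_G(K)=M$.

(b) An element conjugating $z$ to a power of $z$ normalizes $C_G(z)$. Apply (a).

(c) The group $KY_0$ is self-normalizing by (a). If $K$ fixes $yY_0$, then $y$ normalizes $KY_0$, so $y\in KY_0\cap Y=(K\cap Y)Y_0$. ∎

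**Lemma 2.** *Let $K$ be a Carter subgroup of a finite group $G$. Let $N=N_1\times\dots\times N_k$ be a normal subgroup whose factors are permuted by $K$. Put $K_1=N_K(N_1)$, and let $D_i$ be the projection of $K\cap N$ to $N_i$. If $x\in N_1$ and $[x,K_1]\le D_1$, then $x\in D_1$.*

*Proof.* The group $D=D_1\times\dots\times D_k$ is nilpotent and $K$-invariant. Since $K\cap N\le K_1$, the element $x$ normalizes $D_1$, and hence $D$. The element $xD$ of $N_N(D)/D$ is fixed by $K_1$.

Let $y=\prod_t x^t$, where $t$ runs over a right transversal of $K_1$ in $K$ containing $1$. The terms lie in distinct factors of $N$, and $K$ permutes the cosets $x^tD$. So $K$ fixes $yD$. By Lemma 1(c), $y\in(K\cap N)D=D$, and therefore $x\in D_1$. ∎

## 3. Algebraic groups

Let $X$ be a simple algebraic group of adjoint type over $\overline{\mathbb F}_p$, with simply connected cover $\tilde X$. Let $\mathcal A(X)$ be the group of abstract automorphisms of $X$ generated by the bijective algebraic endomorphisms. We identify $X$ with its group of inner automorphisms, and use the following standard facts.

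**(F1) Automorphisms** [GLS, §§1.15, 2.2, 2.5]. We have $\mathcal A(X)=X\rtimes\Delta$. Here $\Delta=\langle\varphi\rangle\times\Gamma$, where $\varphi$ is the standard $p$-power Frobenius map and $\Gamma\le \operatorname{Sym}_3$ is the group of graph automorphisms. The exceptions are $B_2$ and $F_4$ for $p=2$ and $G_2$ for $p=3$, where $\Gamma=1$ and $\Delta=\langle\psi\rangle$ with $\psi^2=\varphi$. In particular, each element of $\mathcal A(X)$ or its inverse is a morphism.

The *Steinberg endomorphisms* are the elements in which $\varphi$ (or $\psi$) has positive exponent. Let $F$ be one, and put $S=O^{p'}(X^F)$. Then $F$ lifts to $\tilde X$, and $S$ is the image of the finite group $\tilde X^F$. If $S$ is simple, restriction gives an isomorphism
$$C_{\mathcal A(X)}(F)/\langle F\rangle\cong\operatorname{Aut}(S).$$

**(F2) Consequences of the Lang–Steinberg theorem** [St, §§10–11; MT, §21]. An $F$-stable coset of a closed connected subgroup contains an $F$-fixed element. A connected $F$-stable group $Y$ has an $F$-stable maximal torus inside an $F$-stable Borel subgroup, and $p$ divides $|Y^F|$ unless $Y$ is a torus. Two $Y$-conjugate elements of $Y^F$ with connected centralizers are $Y^F$-conjugate.

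**(F3) Semisimple centralizers** [MT, §14]. Let $s$ be a semisimple element of a connected reductive group $L$. Then $C_L(s)^\circ$ is reductive, and the exponent of $C_L(s)/C_L(s)^\circ$ divides the order of $s$. If $L$ is semisimple, this quotient embeds in the fundamental group of $L$. In particular, it is trivial when $L$ is simply connected.

**(F4) The Borel–Tits theorem** [BT; H, §30.3]. For a $p$-subgroup $V$ of $X^F$ there is a parabolic subgroup $P(V)$ of $X$ with $V\le R_u(P(V))$. It is constructed from $V$ by repeatedly taking normalizers and unipotent radicals, so it is invariant under every element of $\mathcal A(X)$ normalizing $V$. We have $P(1)=X$.

**(F5)** [St, 7.2]. Every algebraic automorphism of $X$ stabilizes a Borel subgroup.

**Definition.** A *Carter triple* $(X,F,A)$ consists of $X$ as above, a nilpotent subgroup $A\le\mathcal A(X)$, and a Steinberg endomorphism $F\in Z(A)$, such that $S=O^{p'}(X^F)$ satisfies $N_S(A)\le A$.

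We allow $S$ to be solvable. Since $A\cap X\le X^F$, (F1) shows that $K=A/\langle F\rangle$ is finite. It is a Carter subgroup of $KS=AS/\langle F\rangle$, and $K\cap S=A\cap S$. Thus Lemmas 1 and 2 apply to it.

## 4. The two main propositions

**Proposition 3.** *Let $(X,F,A)$ be a Carter triple. Let $Y$ be a closed connected $A$-invariant subgroup of $X$, and let $Y_0$ be its largest solvable normal subgroup. If the image of $A\cap S\cap Y$ in $Y/Y_0$ has order prime to $2p$, then $Y$ is solvable.*

*In particular, taking $Y=X$, the order of $A\cap S$ is divisible by $2$ or by $p$.*

*Proof.* We use induction on $\dim X$. Suppose that the image has order prime to $2p$ and that $Y$ is not solvable.

**Case 1: $Y\ne X$.** Identify $Y/Y_0$ with the adjoint group of $Y/R_u(Y)$. This is a product $Y_1\times\dots\times Y_m$ of simple adjoint groups, permuted by $A$.

By (F2), the image of $O^{p'}(Y^F)\le S$ in $Y/Y_0$ is $N=O^{p'}((Y/Y_0)^F)$. We have $N=N_1\times\dots\times N_k$, with one factor for each $F$-orbit on the $Y_i$. If the orbit of $Y_1$ has length $d$, projection identifies the corresponding factor $N_1$ with $S_1=O^{p'}(Y_1^{F^d})$.

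Let $A_1\le\mathcal A(Y_1)$ be the group induced by the stabilizer of $Y_1$ in $A$. It is nilpotent and contains $F^d$ in its centre. The stabilizer of $N_1$ in $A$ is generated by $F$ and the stabilizer of $Y_1$, so it induces the same automorphisms on $S_1$ as $A_1$ does.

Let $D_1$ be the image of $A\cap O^{p'}(Y^F)$ in $S_1$. Then $D_1\trianglelefteq A_1$. By Lemma 1(c), the image of $K$ is a Carter subgroup of its product with $N$. Lemma 2 therefore gives
$$x\in S_1,\quad [x,A_1]\le D_1\quad\Longrightarrow\quad x\in D_1 .$$
As $A_1$ is nilpotent, this implies first that $A_1\cap S_1=D_1$, and then that $N_{S_1}(A_1)=D_1$. So $(Y_1,F^d,A_1)$ is a Carter triple with $|A_1\cap S_1|$ prime to $2p$. This contradicts the induction hypothesis.

**Case 2: $Y=X$.** Now $|A\cap S|$ is prime to $2p$.

*First we show that $A\cap X\neq1$.* Otherwise $A$ embeds in $\Delta$. Then $A=\langle\gamma\rangle\rtimes\langle\sigma\rangle$, where $\gamma$ is an algebraic automorphism of order at most $3$ and $\sigma$ is a Steinberg endomorphism.

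We claim that $C_X(\gamma)^\circ$ is not a torus. This is clear if $\gamma=1$. If $\gamma\ne1$, then $X$ is simply laced. Let $U$ be the unipotent radical of a $\gamma$-stable Borel subgroup (F5). The group $U/U'$ is the direct product of the images of the simple root subgroups, and $\gamma$ has a regular orbit on these factors. So $\gamma$ centralizes a one-dimensional subgroup $U_1/U'$. The fibres of the map $U_1\to U'$, $u\mapsto u^{-1}u^\gamma$, are cosets of $C_{U_1}(\gamma)$. Hence $\dim C_{U_1}(\gamma)\geq 1$, proving the claim.

By (F2), $\sigma$ fixes a nontrivial $p$-element of $C_X(\gamma)^\circ$. This element is centralized by $A$, and in particular by $F$. So it lies in $N_S(A)\le A$, contradicting $A\cap X=1$.

*Next we show that $X=\mathrm{PGL}_r$ for an odd prime $r$ dividing $|A\cap S|$.* Let $z$ be any element of prime order $r$ in $Z(A)\cap X$. All $p$-elements of $X^F$ lie in $S$, so $r\ne p$. By Case 1 and (F3), $T=C_X(z)^\circ$ is a maximal torus. Let $\Phi$ be its root system and $W=N_X(T)/T$.

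The group $A$ fixes some $w\neq1$ in $W$. Indeed, if $-1\in W$, take $w=-1$. Otherwise $\Phi$ is simply laced and $A$ acts on $W$ through $\operatorname{Aut}(\Phi)=W\times\{\pm1\}$. Its projection to $W$ is nilpotent, and so has nontrivial centralizer in $W$.

Since $F$ fixes $w$, (F2) applied in $\tilde X$ shows that $w$ has a representative in $S$. By Lemma 1(c) it has one in $A\cap S$. This representative has odd order and centralizes $z$. By (F3), $w$ has order $r$, so $r$ is odd and divides both $|A\cap S|$ and the order of the fundamental group. Thus $\Phi$ has type $A_{n-1}$ with $r\mid n$, or type $E_6$ with $r=3$.

No root is trivial on $z$, because $C_X(z)^\circ=T$. Hence $\Phi$ has no subsystem $\{e_i-e_j: 0\le i\ne j\le r\}$ of type $A_r$: two of the $r+1$ values $(e_0-e_j)(z)$, all $r$-th roots of unity, would coincide. It follows that $X=\mathrm{PGL}_r$.

*The contradiction.* Since $r$ divides $|A\cap S|$, we may now choose $z$ of order $r$ in $Z(A)\cap S$. Again $C_X(z)^\circ$ is a torus, so $C_X(z)$ and $C_{KS}(z)$ are solvable.

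Lift $z$ to $\tilde z\in \mathrm{SL}_r^F$. Its eigenvalues are distinct and $\tilde z^r$ is scalar. So the eigenvalues are $\lambda\omega$, where $\omega$ runs over the $r$-th roots of unity. As $r$ is odd, $1=\det\tilde z=\lambda^r$. Thus $\tilde z$ and $\tilde z^{-1}$ have the same eigenvalues, and they are conjugate in $\mathrm{SL}_r^F$ by (F2) and (F3). So $z$ is inverted in $S$, contrary to Lemma 1(b). ∎

**Proposition 4.** *Let $(X,F,A)$ be a Carter triple, and let $P=P(O_p(A\cap S))$.*

(a) *If $p=2$, or if $|A\cap S|$ is odd, then $P$ is a Borel subgroup.*

(b) *If $p$ is odd and $a^2\in X\langle\varphi\rangle$ for every $a\in A$, then $A$ contains a Sylow $2$-subgroup of $P\cap S$.*

*Proof.* The group $P$ is $A$-invariant, so $A\cap S\le N_X(P)=P$. Put $U=R_u(P)$ and $L=P/U$. Let $D\le N$ be the images of $A\cap S\le P\cap S$ in $L$. By (F4), $D$ is a $p'$-group.

In case (a), $|D|$ is prime to $2p$, so $P$ is solvable by Proposition 3.

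For (b), put $R=O_2(D)$. We must show that $R$ is a Sylow subgroup of $N$.

*(i) An invariant torus.* Choose $E$ maximal among the $A$-invariant subgroups of $R$ that lie in a torus of $L$. Put $T=C_L(E)^\circ$. Apply (F3) successively to generators of $E$, passing each time to the connected centralizer. This shows that $T$ is reductive, that $E\le Z(T)$, and that $T$ contains every element of odd order in $C_L(E)$. Thus
$$C_L(E)/T\ \text{ is a $2$-group.}\tag{1}$$

If $R\cap T>E$, choose $t\in(R\cap T)\setminus E$ with $[t,A]\le E$. A maximal torus of $T$ containing $t$ also contains $Z(T)$. Then $\langle E,t\rangle$ contradicts the maximality of $E$.

So $R\cap T=E$ is central in $T$, and the image of $D\cap T$ in $T/Z(T)$ has order prime to $2p$. Proposition 3, applied to the preimage of $T$ in $P$, shows that $T$ is solvable. Hence $T$ is a maximal torus of $L$. Put $W=N_L(T)/T$.

*(ii) The group $O_{2'}(K)$ centralizes $O_2(T^F)$ and $W^F$.* Let $a\in A$ have image of odd order in $K$. Then $a$ centralizes $R$.

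Choose a maximal torus $T_1$ of $P$ mapping onto $T$. Some $X$-conjugate $\varphi_1$ of $\varphi$ acts on $T_1$ as the power map $\pi:t\mapsto t^p$. It stabilizes every root subgroup for $T_1$, and hence $P$. Write $a^2=x\varphi_1^e$ with $x\in X$. Then $x$ normalizes $P$, so lies in $P$, and $x$ normalizes $UT_1$. Thus $a^2$ acts on $T$ as $w\pi^e$ for some $w\in W$.

The map $\pi$ commutes with $W$. It acts with $2$-power order on $O_2(T^F)$, which contains $E$, because $(\mathbb Z/2^n)^\times$ is a $2$-group. Since $a$ centralizes $E$, so does $w^{2^j}$ for large $j$. By (1), $w$ is a $2$-element.

Hence, for large $j$, the element $b=a^{2^j}$ acts on $T$ as a power of $\pi$ and centralizes $O_2(T^F)$. It also centralizes $W$, since $W$ acts faithfully on $T$. The images of $a$ and $b$ generate the same subgroup of $K$, so (ii) follows.

*(iii) The index $|N_N(R):R|$ is odd.* The group $C_N(R)$ lies in $C_L(E)$. It therefore normalizes $T$, and it is solvable by (1). Consider the $K$-invariant series
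$$R\ \trianglelefteq\ R\,C_{T\cap N}(R)\ \trianglelefteq\ R\,C_N(R)\ \trianglelefteq\ N_N(R).$$
Its first three terms are solvable. Its factors are $K$-isomorphic to sections of $T^F$, $W^F$ and $\operatorname{Aut}(R)$, respectively. By (ii), and because $O_{2'}(K)$ centralizes $R$, every involution in each factor is fixed by $O_{2'}(K)$.

Suppose that a factor has even order. It has an odd number of involutions, so one of them is fixed by $O_2(K)$, and hence by $K$. By Lemma 1(c), applied to preimages in $P\cap S$, this involution has a representative in $D$. Taking the $2$-part gives a representative in $R$. This is absurd, since $R$ lies in every term of the series.

So $R$ is a Sylow $2$-subgroup of $N_N(R)$, and therefore of $N$. ∎

## 5. Proof of the theorem

Let $G$ be a counterexample of least order, with nonconjugate Carter subgroups $H$ and $K$. All smaller groups are good. In particular,
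$$H\text{ and }K\text{ do not lie in conjugate proper subgroups of }G.\tag{2}$$

### Step 1. Reduction to almost simple groups

Let $N$ be a minimal normal subgroup of $G$. Either $KN=G$ or Lemma 1(c) applies, so $KN/N$ is a Carter subgroup of $G/N$. The same holds for $HN/N$. Hence $HN$ and $KN$ are conjugate, and (2) gives $G=HN=KN$.

Thus $G/N$ is nilpotent. Since $G$ is not solvable, $N=N_1\times\dots\times N_k$ with the $N_i$ nonabelian simple. A second minimal normal subgroup would also be nonsolvable and would embed in $G/N$. So there is none, and $C_G(N)=1$.

Suppose that $k>1$. Put $G_1=N_G(N_1)$, $M=N_2\times\dots\times N_k$, $K_1=K\cap G_1$ and $H_1=H\cap G_1$. Then $G_1=K_1MN_1$, and $K_1M\cap N_1=D_1$ in the notation of Lemma 2. If $x\in N_1$ normalizes $K_1M$, then $[x,K_1]\le D_1$, so $x\in D_1$. Hence $K_1M/M$ is a Carter subgroup of $G_1/M$, and likewise so is $H_1M/M$. After conjugating $H$, we may assume that $H_1M=K_1M$. Call this group $J$.

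The right cosets of $J$ in $G$ fall into $k$ blocks, corresponding to the cosets of $G_1$ and so to the $N_i$. The blocks have more than one point, since $G_1/M$ is not nilpotent. Each $N_i$ is transitive on its own block and trivial on the others. So $G$ is transitive on the set $\Sigma$ of subsets meeting each block exactly once, and $|\Sigma|>1$.

Since $K\cap J=K\cap G_1$ and $K$ is transitive on the blocks, the $K$-orbit of the coset $J$ belongs to $\Sigma$. Thus $K$ fixes a point of $\Sigma$, and so does $H$. This contradicts (2).

Therefore $S=N$ is simple, and $G=HS=KS\le\operatorname{Aut}(S)$.

### Step 2. Alternating groups, sporadic groups and the Tits group

For these groups $S$ we use the following fact.

> $\operatorname{Out}(S)$ is a $2$-group, and every $z\in S$ of odd prime order $r$ is conjugate in $S$ to another power of $z$.

For $S=\operatorname{Alt}_n$, choose $g\in\operatorname{Sym}_n$ with $z^g=z^2$. If $r>3$, then $g^2\in S$ conjugates $z$ to $z^4\ne z$. If $r=3$, then $z$ commutes with an odd permutation because $n\ge5$, so $g$ can be chosen even.

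For the other 27 groups the fact is read from the Atlas [At]. When $r^2\nmid|S|$, its second part also follows from Burnside's transfer theorem. Otherwise $r\le13$. Elements of order $3$ or $5$ are real, and the generators of a subgroup of order $7$, $11$ or $13$ lie in at most two classes.

By Lemma 1(b), $Z(K)\cap S$ is a $2$-group. Hence so are $K\cap S$ and $K$. Being self-normalizing, $K$ is a Sylow $2$-subgroup of $G$. So is $H$, a contradiction.

### Step 3. Lie type, and characteristic two

By the classification, we now have $S=O^{p'}(X^F)$ as in §3. Let $A$ be the preimage of $K$ in $C_{\mathcal A(X)}(F)$, using (F1). It is a central extension of $K$, so it is nilpotent and $(X,F,A)$ is a Carter triple. Put
$$V=O_p(K\cap S),\qquad P=P(V),\qquad R=O_2(K\cap S).$$
The same constructions apply to $H$.

If $p=2$, then $P$ is a Borel subgroup by Proposition 4(a). So $K$ normalizes the Sylow $2$-subgroup $R_u(P)^F$ of $S$. Likewise $H$ normalizes a Sylow $2$-subgroup of $S$, contrary to (2). Hence $p$ is odd.

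The image of $A$ in $\Gamma$ is nilpotent, so it has order at most $3$. It is the same for $H$ as for $K$, because $AS$ is the preimage of $G$.

### Step 4. Triality

Suppose that this image has order $3$. Then $X$ has type $D_4$. This case includes $S={}^3D_4(q)$, since $F\in A$.

Suppose that $|K\cap S|$ is odd. Then $P$ is a Borel subgroup by Proposition 4(a). Let $\alpha_0$ be the highest root for an $F$-stable maximal torus of $P$. Then $\alpha_0^\vee(-1)$ is an involution of $S$ whose image in $P/R_u(P)$ is fixed by $A$. This contradicts Lemma 1(c). So $Z(K)\cap S$ contains an involution $t$.

The $X$-class of $t$ is stable under $A$. It is also stable under $\varphi$, which fixes the involutions of the standard torus. So it is stable under triality.

Let $\Lambda\supset\Lambda_0$ be the coweight and coroot lattices, so that $\Lambda/\Lambda_0\cong C_2\times C_2$. Then $t$ is conjugate to $\lambda(-1)$ for some $\lambda\in\Lambda\setminus2\Lambda$. The class of $t$ determines $\lambda$ up to $2\Lambda$ and the Weyl group, so it determines the image of $\lambda$ in $\Lambda/\Lambda_0$. Triality fixes only the zero element of this quotient. Hence $\lambda\in\Lambda_0$.

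The lifts of $\lambda(-1)$ to $\tilde X$ are the elements $\mu(-1)$ with $\mu\in\lambda+2\Lambda$. The set $\Lambda_0\setminus2\Lambda$ consists of $16-4=12$ cosets of $2\Lambda_0$. These are represented by the twelve positive coroots, which are distinct modulo $2\Lambda_0$ and conjugate under the Weyl group. So every lift of $t$ lies in the single class of $\tilde X$ containing the elements $\alpha^\vee(-1)$.

The same holds for an involution $t'\in Z(H)\cap S$. By (F2) and (F3), lifts of $t$ and $t'$ in $\tilde X^F$ are conjugate in $\tilde X^F$. So $C_G(t)$ and $C_G(t')$ are conjugate, contrary to (2).

### Step 5. Reduction to symplectic groups

Now Proposition 4(b) applies, so $R$ is a Sylow $2$-subgroup of $P\cap S$. We record a consequence.

> **(3)** If $|G:S|$ is odd, then every element of odd order in $P\cap S$ that normalizes $R$ centralizes $R$.

Indeed, in that case $R=O_2(K)$. With $M=K(P\cap S)$ we have $K\le RC_M(R)\trianglelefteq N_M(R)$. So $N_M(R)=RC_M(R)$ by Lemma 1(a).

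Suppose that $S={}^2G_2(q)$. Then $|\operatorname{Out}(S)|$ is odd and the Sylow $2$-subgroups of $S$ are abelian. By (3) and Burnside's transfer theorem, $P\ne X$. The only proper $F$-stable parabolic subgroups are Borel subgroups, so $K$ normalizes a Sylow $3$-subgroup of $S$. So does $H$, contrary to (2). Thus $S$ is not a Ree group.

If $V=1$, then $P=X$ and $K$ normalizes the Sylow $2$-subgroup $R$ of $S$. By (2), this cannot happen for both $H$ and $K$. So we may assume that $V\neq1$. Choose $u\in V\cap Z(K)$ of order $p$.

Choose an $F$-stable maximal torus $T$ and an $F$-stable Borel subgroup $B$ with $T\le B\le P$. After conjugating this pair in $P\cap S$, we may assume that $Q=O_2(T\cap S)\le R$. Then $Q$ centralizes $u\in R_u(B)$. Write
$$u=\prod_{\alpha>0}x_\alpha(c_\alpha)$$
in a fixed order. By uniqueness of this expression, every root $\alpha$ with $c_\alpha\ne0$ is trivial on $Q$. Fix such a root $\alpha$.

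The map $F$ sends $\beta^\vee(c)$ to $(\tau\beta)^\vee(c^q)$, where $q=p^f$ and $\tau$ is a diagram symmetry with $\tau^2=1$.

Suppose that $\tau\neq1$. The root system is then simply laced of rank at least $2$, so there is a root $\beta$ with $\langle\alpha,\beta^\vee\rangle=1$. Let $\zeta$ generate the Sylow $2$-subgroup of $\mathbb F_{q^2}^\times$. The element $\beta^\vee(\zeta)(\tau\beta)^\vee(\zeta^q)$ is $F$-fixed in $\tilde X$, so its image lies in $Q$. The value of $\alpha$ on it is $\zeta^{1+bq}$ with $b\in\{0,\pm1,\pm2\}$. The exponent is odd or equals $1\pm q$. So it is not divisible by the order of $\zeta$, which is the $2$-part of $q^2-1$. This is a contradiction.

Hence $\tau=1$, and $Q$ contains every $\beta^\vee(-1)$. So $\langle\alpha,\beta^\vee\rangle$ is even for all roots $\beta$. This happens only for long roots in type $C_n$, $n\ge1$, where $C_1=A_1$ and $C_2=B_2$. Therefore $S=\mathrm{PSp}_{2n}(q)$, and $u$ is a product of commuting root elements for positive long roots.

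For $c\in\mathbb F_p^\times$, let $h_c\in X^F$ be the image of the similitude $\operatorname{diag}(cI_n,I_n)$. Every positive long root takes the value $c$ on $h_c$, so $h_cuh_c^{-1}=u^c$. By Lemma 1(b), $h_c\notin G$ for $c\ne1$.

But $h_c\in S$ whenever $c$ is a square in $\mathbb F_q$. Taking $c=4$ gives $p=3$, and taking $c=-1$ shows that $f$ is odd. The only involution of $\operatorname{Out}(S)\cong C_2\times C_f$ is then the image of $h_{-1}$. So $|G:S|$ is odd.

### Step 6. Symplectic groups

We are left with $S=\mathrm{PSp}_{2n}(q)$, where $q=3^f\equiv3\pmod 8$ and $|G:S|$ is odd. The group $G$ acts on the subspaces of the natural module. The subgroup $P\cap S$ is the stabilizer of a flag of totally isotropic subspaces, and $K$ fixes this flag. Let its largest member have dimension $n-m$, with $m=n$ if the flag is empty.

Suppose that $m\ge1$. In $\mathrm{Sp}_{2n}(q)$, a Levi complement of the flag stabilizer has a direct factor $\mathrm{Sp}_{2m}(q)$. The $2$-part of $q^{2i}-1$ is $8$ times that of $i$, so $\mathrm{SL}_2(3)\wr\operatorname{Sym}_m$ has odd index in this factor. Hence $Q_8\wr\Pi$ is a Sylow $2$-subgroup of the factor, where $\Pi$ is a Sylow $2$-subgroup of $\operatorname{Sym}_m$.

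A diagonal element $(g,\dots,g)\in \mathrm{SL}_2(3)^m$ of order $3$ normalizes $Q_8\wr\Pi$ and acts nontrivially on it, even modulo $\pm1$. It centralizes the other factors of the Levi complement. So its image normalizes, but does not centralize, a Sylow $2$-subgroup of $P\cap S$. This contradicts (3).

Thus $m=0$, and $K$ fixes a maximal totally isotropic subspace. This step did not use $V\neq1$, so the same holds for $H$. The group $S$ is transitive on these subspaces, and their stabilizers are proper. This contradicts (2) and proves the theorem. ∎

## 6. Two remarks

**Quotients.** By the theorem and Lemma 1(c), a Carter subgroup of a finite group maps onto a Carter subgroup of every quotient.

**Known composition factors.** Vdovin states the theorem for groups whose nonabelian composition factors are known simple groups. By the classification this is the same statement. Our proof also gives that form directly, on taking $G$ minimal in that class.

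Indeed, Propositions 3 and 4 use only Carter's theorem. In Step 1, minimality is applied to groups whose nonabelian composition factors occur in $G$, and to the stabilizer of a point of $\Sigma$, which is the solvable group $K(D_1\times\dots\times D_k)$. Afterwards it is applied only to the following groups:

* subgroups of Sylow $2$-normalizers, extended by nilpotent groups, which are solvable by the odd order theorem;
* normalizers of parabolic subgroups;
* centralizers of elements of prime order in Steps 2, 4 and 5.

The composition factors of all these groups are known.
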